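\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assu}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\sL}{\mathscr L}
\newcommand{\Cpm}{\cc^*/\{\pm1\}}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
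\newcommand{\Om}{\Omega}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hur}{hur}

\title{The Higher Kac-Moody Class as a Fredholm Determinant and as a Regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaad, Nest and Wolfson attach a class in $H^3(G,\Cpm)$ to every bipolarised representation of a group $G$, and show by evaluating it on monomials that it can be non-trivial. We determine this class. For an arbitrary bipolarisation, it is the class of an explicit crossed module of Toeplitz type. For the smooth double loop group of $SL_N(\cc)$, its square is the transgression of the third Cheeger-Simons character. We prove both conjectures of Kaad, Nest and Wolfson: the integral formula for the values on symbols, and the agreement with the Connes-Karoubi multiplicative character on the whole of $K_3^{\alg}(C^\infty(\TT^2))$. The second statement also holds for the noncommutative $2$-torus, where we show that the class has infinite order. Finally, we decide for which representations of a connected Lie group the class has infinite order, and we prove that the sign ambiguity in the coefficients cannot be removed.
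\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The cohomology class of a bipolarisation}
Let $V$ be a finite dimensional complex representation of a Lie group $\Gamma$. From the action of the double loop group $C^\infty(\TT^2,\Gamma)$ on $L^2(\TT^2)\ot V$, Kaad, Nest and Wolfson \cite{KNW} extract a group cohomology class of degree $3$, a two-dimensional counterpart of the Kac-Moody extension. Our aim is to compute this class.

All Hilbert spaces are separable, and group (co)homology refers to the discrete topology. We write $S\equiv T$ when $S-T$ lies in the trace ideal $\sL^1$. A group element and the operator which represents it are denoted by the same letter.

\begin{definition}[{\cite[Definition 13.1]{KNW}}]
Let $G\to GL(\cH)$ be a representation. For bounded idempotents $P,Q$ put $P_g:=gPg^{-1}$ and $Q_u:=uQu^{-1}$. The pair $(P,Q)$ is a \emph{bipolarisation} if
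\begin{equation}\label{eq:bipol}
[P_g,Q_u]\equiv0\quad\text{and}\quad(P_g-P_h)(Q_u-Q_v)\equiv0\qquad\text{for all }g,h,u,v\in G.
\end{equation}
\end{definition}

For double loop groups, $P$ and $Q$ are the Hardy projections in the two variables $z_1$ and $z_2$. The main theorem of \cite{KNW} (Theorem 1.2 there, made precise in Theorem 13.8 and Corollary 14.6) says that a bipolarisation determines a class
\[
[c]\in H^3(G,\Cpm),
\]
and that this class is non-trivial in general. It is defined through an action of $G$ on a ``coproduct category'' of determinant lines, and it is evaluated in \cite{KNW} on monomials $\lambda z_1^mz_2^n$. We write $\pm\lambda$ for the image of $\lambda$ in $\Cpm$. The $\cc^*$-valued class in the conjectures of \cite{KNW} is obtained from $[c]$ by squaring.

Our first result describes $[c]$ for every bipolarisation. Put
\begin{equation}\label{eq:IE}
\begin{split}
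\cI&:=\{x\in\sL(\cH)\mid P_gx\equiv xP_h\text{ for all }g,h\in G\},\\
E&:=\{(g,t)\in G\times GL(\cH)\mid tQ=Qt,\ t-g\in\cI\}.
\end{split}
\end{equation}
Thus $E$ consists of invertible Toeplitz-type lifts of the elements of $G$. Let $N\subseteq GL(\cH)$ be the kernel of $E\to G$. For $n\in N$ the operator $\kappa(n):=1+PQ(n-1)$ is Fredholm, and the determinant lines of these operators define a central extension $\widehat N$ of $N$.

\begin{theorem}\label{t:A}
Let $(P,Q)$ be any bipolarisation. After adding a suitably bipolarised trivial representation, which does not change $[c]$, we have a crossed sequence
\[
1\to\Cpm\to\widehat N\to E\to G\to1,
\]
and its class is $[c]$. In particular, suppose that $(g,t_g)\in E$ and that $A_{g,h}\equiv\kappa(t_gt_ht_{gh}^{-1})$ are invertible operators. Then $[c]$ is represented by
\begin{equation}\label{eq:det}
(g,h,k)\mapsto\pm\det\big(t_gA_{h,k}t_g^{-1}\,A_{g,hk}\,A_{gh,k}^{-1}\,A_{g,h}^{-1}\big).
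\end{equation}
\end{theorem}

The idea of producing a $3$-cocycle from an extension of a normal subgroup is classical. It was applied to formal double loop groups by Frenkel and Zhu \cite{FZ}, and to gauge groups by Mickelsson and Wagner \cite{Mic,MW}. The content of Theorem \ref{t:A} is that such a description exists under the sole hypothesis \eqref{eq:bipol}, and that it gives the class of \cite{KNW}. The proof rests on a determinant identity which was proposed by Kitaev \cite{Kit}, established under an extra hypothesis by Elgart and Fraas \cite{EF}, and proved in general by Thiang \cite{Thi}.

When $G$ is a general linear group over a Fr\'echet algebra, we may differentiate \eqref{eq:det}. The result is the cyclic cocycle
\begin{equation}\label{eq:tau}
\tau(a_0,a_1,a_2):=\Tr\big(a_0([P,a_1][Q,a_2]-[Q,a_1][P,a_2])\big),
\end{equation}
which is familiar from the Kubo formula for the Hall conductance; compare \cite{Kit,MS}. In Theorem \ref{t:int} we show that the value of $[c]$ on a flat connection $\om$ in a trivial bundle over a closed $3$-manifold is $\pm\exp\big(\frac16\int\tau(\om,\om,\om)\big)$. The remaining results are derived from this formula.

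\subsection{Double loop groups}
Put $\cA_0:=C^\infty(\TT^2)$, so that $GL_N(\cA_0)$ is the double loop group of $GL_N(\cc)$. Each element of $H_3(GL_N(\cA_0),\zz)$ has the form $\rho_*[X]$ for a closed oriented $3$-manifold $X$ and a homomorphism $\rho\colon\pi_1(X)\to GL_N(\cA_0)$. Such a $\rho$ defines a vector bundle on $X\times\TT^2$ which is flat along $X$. The Chern class $c_3$ and the Newton class $s_3=c_1^3-3c_1c_2+3c_3$ then give Cheeger-Simons invariants $\hat c_3(\rho),\hat s_3(\rho)\in\cc/\zz$; see Section \ref{s:loop}. For commuting elements $f_1,f_2,f_3$ of a group, the \emph{symbol} $\{f_1,f_2,f_3\}$ is the homology class of $\sum_{\pi\in S_3}\sgn(\pi)(f_{\pi(1)},f_{\pi(2)},f_{\pi(3)})$.

\begin{theorem}\label{t:B}\mbox{}
\begin{enumerate}
\item If $\rho$ takes values in $SL_N(\cA_0)$, then $\inn{[c],\rho_*[X]}^2=\exp(2\pi i\,\hat c_3(\rho))$. For arbitrary $\rho$ we have $\inn{[c],\rho_*[X]}^6=\exp(2\pi i\,\hat s_3(\rho))$.
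\item Conjecture 1.10 of \cite{KNW} holds. That is, for all $f,g,h\in\cA_0^*$,
\begin{equation}\label{eq:symbol}
\begin{split}
\inn{[c],\{f,g,h\}}^2&=\exp\Big(\frac{2}{(2\pi i)^2}\int_{[0,1]^2}\log f\,\frac{dg}{g}\wedge\frac{dh}{h}\Big)\cdot h(1,1)^{2w_1(f)w_2(g)-2w_1(g)w_2(f)}\\
&\qquad\cdot\exp\Big(-\frac{w_1(f)}{\pi i}\int_{t=1}\log g\,\frac{dh}{h}+\frac{w_2(f)}{\pi i}\int_{s=1}\log g\,\frac{dh}{h}\Big).
\end{split}
\end{equation}
Here the integrands are pulled back along $(t,s)\mapsto(e^{2\pi it},e^{2\pi is})$, and $w_j$ is the winding number in the variable $z_j$.
\end{enumerate}
\end{theorem}

These statements determine $[c]$ for every $\Gamma$ and $V$, see Remark \ref{r:determined}. Cohomology classes of gauge groups obtained by transgressing characteristic classes were studied by Brylinski \cite{Bry}, and integrals such as those in \eqref{eq:symbol} describe products in Deligne cohomology \cite{BM}. The formal counterpart of (2), which involves the Parshin symbol, is due to Osipov and Zhu \cite{OZ}.

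In \cite[Corollary 14.7]{KNW}, non-triviality is obtained when the action of the scalars on $V$ factors through $\Gamma$. We can now give a criterion. We can also treat the smooth noncommutative torus $\cA_\theta:=C^\infty(\TT^2_\theta)$, for which the class is constructed but not evaluated in \cite{KNW}.

\begin{corollary}\label{c:nontriv}\mbox{}
\begin{enumerate}
\item Suppose that $\Gamma$ has finitely many components. The class $[c]$ on $C^\infty(\TT^2,\Gamma)$ has infinite order if and only if the cubic form $\xi\mapsto\tr_V(\xi^3)$ on the Lie algebra of $\Gamma$ is non-zero. If $\Gamma$ is connected, simply connected and semisimple and the cubic form vanishes, then $[c]$ is trivial.
\item For irrational $\theta$, the class $[c]$ on the group of units $\cA_\theta^*$ has infinite order.
\end{enumerate}
\end{corollary}

For instance, the defining representation of $SU(N)$ gives a non-trivial class exactly when $N\geq3$.

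\subsection{Relation to the multiplicative character}
Let $\theta$ be zero or irrational. The Dirac operator of the torus defines a $3$-summable Fredholm module $\cF$ over $\cA_\theta$, and hence a Connes-Karoubi multiplicative character $M(\cF)\colon K_3^{\alg}(\cA_\theta)\to\cc/(2\pi i)^2\zz$ \cite{CK}. Its overall sign depends on the grading of $\cF$, which is not specified in \cite{KNW} and which we fix in Remark \ref{r:norm}. Let $\hur\colon K_3^{\alg}(\cA_\theta)\to H_3(GL(\cA_\theta),\zz)$ be the Hurewicz homomorphism.

\begin{theorem}\label{t:C}
For every $x\in K_3^{\alg}(\cA_\theta)$ we have
\[
\inn{[c],\hur(x)}^2=\exp\Big(\frac{1}{\pi i}M(\cF)(x)\Big).
\]
For $\theta=0$ this is Conjecture 1.11 of \cite{KNW}.
\end{theorem}

For odd Fredholm modules, Kaad \cite{Kaa} computed the multiplicative character on Loday products of exponentials, and Bunke \cite{Bun} conjectured and partly proved its agreement with a regulator on odd dimensional manifolds.

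It is natural to hope that the squares above could be removed by lifting $[c]$ to $\cc^*$. It is also asked in \cite[Section 1.3]{KNW} whether the multiplicative character always factors through group homology. Both answers are negative, so the coefficient group of $[c]$ is optimal.

\begin{corollary}\label{c:sign}
For all sufficiently large $N$, the class $[c]$ on $GL_N(\cA_0)$ is not the reduction modulo $\pm1$ of a class in $H^3(GL_N(\cA_0),\cc^*)$. Moreover, the character $M(\cF)$ on $K_3^{\alg}(\cA_0)$ does not factor through $\hur$.
\end{corollary}

\subsection{The structure of the paper}
Section \ref{s:groupoid} arranges the determinant lines of Fredholm operators into a groupoid. In Section \ref{s:crossed} we construct the crossed module. In Section \ref{s:compare} we prove Theorem \ref{t:A}, using a family of comparison morphisms whose construction is postponed to Section \ref{s:proofs}. The integral formula is proved in Section \ref{s:integral}. We deduce Theorem \ref{t:C} in Section \ref{s:mult}, Theorem \ref{t:B} in Section \ref{s:loop}, and the two corollaries in Section \ref{s:nontriv}.

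\section{The determinant groupoid}\label{s:groupoid}
A Fredholm operator $T$ has a determinant line $|T|=\Lambda^{\tp}\ker T\ot(\Lambda^{\tp}\operatorname{coker}T)^*$. We use three kinds of isomorphisms between such lines:
\begin{itemize}
\item the torsion $\mathfrak T\colon|T|\ot|S|\to|ST|$;
\item the Carey-Pincus perturbation $\mathfrak P(T,T')\colon|T|\to|T'|$, for $T\equiv T'$ \cite{CP};
\item the stabilisation $|T|\to|T\op U|$, for invertible $U$.
\end{itemize}
Torsion is associative, perturbation is transitive, and any two of the three operations commute \cite[Proposition 3.3, Theorems 4.1 and 4.9, Propositions 5.2 and 5.3]{KNW}. Torsion with an invertible operator is the transport of kernels and cokernels, and $\mathfrak P(T,T')=\det(T'T^{-1})$ when $T$ and $T'$ are invertible \cite[Examples 3.4 and 4.3]{KNW}. The following definition therefore makes sense.

\begin{definition}
The objects of the groupoid $\mathfrak D$ are Hilbert spaces. A morphism $\cH\to\cK$ is a pair $(T,\ell)$, with $T\colon\cH\to\cK$ Fredholm and $0\neq\ell\in|T|$, where $(T,\ell)$ is identified with $(T',\mathfrak P(T,T')\ell)$ whenever $T\equiv T'$. We call it a \emph{lift} of $T$. Composition is given by torsion. For invertible $U$ we put $[U]:=(U,1)$.
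\end{definition}

The lifts of $T$ form a $\cc^*$-torsor which depends only on $T$ modulo $\sL^1$. Inverses exist because $T$ has a parametrix modulo $\sL^1$. We have $[U][U']=[UU']$ and
\begin{equation}\label{eq:scalar}
[U]=\det(U)^{-1}\cdot1\qquad\text{if }U\equiv1.
\end{equation}

\begin{notation}
From now on we identify morphisms which differ by a sign; the only exception is the last paragraph of Section \ref{s:proofs}. Stabilisation defines $x\op1$ and $1\op y$, and by \cite[Proposition 5.4]{KNW} we may put $x\op y:=(x\op1)(1\op y)=(1\op y)(x\op1)$. This operation is compatible with composition and with permutations of the summands. Direct sums need not be orthogonal.
\end{notation}

For invertible operators, the next lemma is Kitaev's identity, which holds without the sign ambiguity \cite{Thi}. We need it for arbitrary Fredholm operators, so we include a proof.

\begin{lemma}\label{l:kitaev}
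Let $S,T$ be Fredholm operators on $\cH$ with $(S-1)(T-1)\equiv0\equiv(T-1)(S-1)$. Then every lift of $S$ commutes with every lift of $T$.
\end{lemma}
\begin{proof}
For Fredholm operators which commute modulo $\sL^1$, the commutator of their lifts is a scalar $\inn{S,T}\in\Cpm$. It is multiplicative in each variable, and $\inn{S\op S',T\op1}=\inn{S,T}$. Let $S'$ be a parametrix of $S$ modulo $\sL^1$ and put $x:=S-1$. The relative Whitehead identity reads
\[
\begin{pmatrix}S&0\\0&S'\end{pmatrix}\equiv
\begin{pmatrix}1+x&-x\\x&1-x\end{pmatrix}
\begin{pmatrix}1&S'x\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-Sx&1\end{pmatrix}.
\]
Each factor has the form $1+n$ with $n^2=0$, and each satisfies the hypothesis of the lemma together with $T\op1$. We may thus assume that $S=1+n=e^n$. Repeating the argument, we may also assume that $T=1+m=e^m$. Now $nm$ and $mn$ are of trace class, so their traces agree by Lidskii's theorem \cite[Chapter 3]{Sim}. The Pincus-Helton-Howe formula \cite{HH} gives $\det(e^ne^me^{-n}e^{-m})=\exp\Tr[n,m]=1$, and we conclude by \eqref{eq:scalar}.
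\end{proof}

\section{The crossed module associated to a bipolarisation}\label{s:crossed}
We fix a bipolarisation $(P,Q)$ and let $\mathcal R$ be the algebra of operators which commute with every $P_g$ modulo $\sL^1$. The following facts about the space $\cI$ in \eqref{eq:IE} are immediate from the definitions. It is an ideal in $\mathcal R$, and it is stable under left and right multiplication by $G$ and by the $P_g$. For $x\in\cI$ we have $P_gx\equiv Px\equiv xP_g$. Finally, \eqref{eq:bipol} says that
\[
Q_u\in\mathcal R\quad\text{and}\quad Q_u-Q_v\in\cI\qquad\text{for all }u,v\in G.
\]
It follows that $\mathcal U:=GL(\cH)\cap(1+\cI)$ is a group normalised by $G$, and hence that $E$ is a group.

\begin{notation}
For $u,v\in G$ let $W(u,v):=\{w\in\mathcal U\mid wQ_v=Q_uw\}$. For $n\in W(u,u)$ let
\[
\kappa_u(n):=1+PQ_u(n-1).
\]
Thus $N=W(1,1)$ and $\kappa=\kappa_1$. We call the bipolarisation \emph{ample} if all the sets $W(u,v)$ are non-empty, or equivalently if $E\to G$ is surjective.
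\end{notation}

Modulo $\sL^1$, the operator $PQ_u$ is an idempotent which commutes with $W(u,u)$. Hence $\kappa_u(nn')\equiv\kappa_u(n)\kappa_u(n')$, and $\kappa_u(n)$ is Fredholm. We let $\widehat N$ be the group of pairs $(n,\hat n)$, where $n\in N$ and $\hat n$ is a lift of $\kappa(n)$.

\begin{prop}\label{p:crossed}
The map $\widehat N\to E$, $(n,\hat n)\mapsto(1,n)$, is a crossed module for the action
\[
(g,t)\cdot(n,\hat n):=(tnt^{-1},[t]\hat n[t]^{-1}).
\]
Its kernel is $\Cpm$ with the trivial action. If the bipolarisation is ample, its cokernel is $G$.
\end{prop}
\begin{proof}
For $(g,t)\in E$ we have $tg^{-1}\in\mathcal U$, so $tPt^{-1}\equiv P_g$. Since $Q(tnt^{-1}-1)\in\cI$, this gives
\begin{equation}\label{eq:kappaconj}
t\kappa(n)t^{-1}\equiv1+P_gQ(tnt^{-1}-1)\equiv\kappa(tnt^{-1}).
\end{equation}
So the action is well defined. The only other point to check is the Peiffer identity $[n]\hat m[n]^{-1}=\hat n\hat m\hat n^{-1}$ for $(n,\hat n),(m,\hat m)\in\widehat N$. The morphism $\hat n^{-1}[n]$ is a lift of $1+(1-PQ)(n-1)$, and $\hat m$ is a lift of $1+PQ(m-1)$. They commute by Lemma \ref{l:kitaev}.
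\end{proof}

In the ample case, the class of this crossed module is represented by the following cocycle $c_{\det}$. Choose $(g,t_g)\in E$ for each $g$, put $n_{g,h}:=t_gt_ht_{gh}^{-1}\in N$, and choose lifts $\hat n_{g,h}$ of $\kappa(n_{g,h})$. Then $c_{\det}$ is defined by
\begin{equation}\label{eq:cdet}
\hat n_{g,h}\,\hat n_{gh,k}=c_{\det}(g,h,k)\cdot[t_g]\hat n_{h,k}[t_g]^{-1}\,\hat n_{g,hk}.
\end{equation}
By \eqref{eq:scalar}, the value $c_{\det}(g,h,k)$ is given by \eqref{eq:det} whenever the four lifts in \eqref{eq:cdet} have the form $[A_{\cdot,\cdot}]$.

Ampleness can always be arranged.

\begin{lemma}\label{l:ample}
There is a bipolarisation $(P',Q')$ of a trivial representation $\cH'$ such that $(P\op P',Q\op Q')$ is ample.
\end{lemma}
\begin{proof}
Let $P_{\cK},Q_{\cK}$ be commuting projections on a Hilbert space $\cK$ whose four joint eigenspaces are infinite dimensional. Put
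\[
\cH':=\cH\op\cK,\qquad P':=P\op P_{\cK},\qquad Q':=(1-Q)\op Q_{\cK},
\]
and let $G$ act trivially on $\cH'$. The space $\cI$ belonging to $\cH\op\cH'$ contains $M_2(\cI)$, acting on $\cH\op\cH$. It also contains every operator on $\cH'$ which commutes with $P'$ modulo $\sL^1$.

The involutions
\[
J_u:=\begin{pmatrix}Q_u&1-Q_u\\1-Q_u&Q_u\end{pmatrix}
\]
satisfy $J_uJ_1-1\in M_2(\cI)$, and $J_uJ_1$ conjugates $Q\op(1-Q)$ to $Q_u\op(1-Q_u)$. It therefore suffices to show that the idempotents $R_u:=(1-Q_u)\op Q_{\cK}$ on $\cH'$ are conjugate by operators which commute with $P'$ modulo $\sL^1$.

Apply the lifting of idempotents in \cite[Corollary 13.4]{KNW} to the compressions of $R_u$ by $P'$ and by $1-P'$. We obtain an idempotent $R'_u\equiv R_u$ which commutes with $P'$. The four joint eigenspaces of $P'$ and $R'_u$ are infinite dimensional, since the corresponding idempotents are not compact. Hence all the $R'_u$ are conjugate by operators which commute with $P'$. After a finite rank change of $R'_u$, we may also assume that the Fredholm operator $R'_u\colon R_u\cH'\to R'_u\cH'$ has index zero. Since $R'_uR_u+(1-R'_u)(1-R_u)\equiv1$, the same then holds for the complementary idempotents. Making these two operators invertible by finite rank changes, we find an invertible operator in $1+\sL^1$ which conjugates $R_u$ to $R'_u$.
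\end{proof}

\section{Comparison with the coproduct category}\label{s:compare}
We first restate the construction of $[c]$ in terms of the groupoid $\mathfrak D$. Since we work modulo $\pm1$, the signs of the graded tensor products in \cite{KNW} play no role.

\subsection{The definition of the class}
Fix an admissible family of representations in the sense of \cite[Definition 13.6 and Lemma 13.7]{KNW}. This amounts to idempotents $e_{a,u}$, for $a,u\in G$, with
\[
e_{a,u}=P_ae_{a,u}P_a\equiv P_aQ_u,\qquad ge_{a,u}g^{-1}=e_{ga,gu}.
\]
Put $\cH_{a,u}:=e_{a,u}\cH$. For idempotents $p,q$, the matrix
\begin{equation}\label{eq:Omega}
\Om(p,q):=\begin{pmatrix}p-pqp&pq\\2qp-(qp)^2&qpq-q\end{pmatrix}
\end{equation}
is an involution of $p\cH\op q\cH$ \cite[Lemma 9.5]{KNW}. We write $\Om_{ab}:=\Om(P_a,P_b)$ and $\Om_{ab}(o):=\Om(e_{a,o},e_{b,o})$. The basic Fredholm operators of \cite{KNW} are
\[
F_{ab}(u,v):=(e_{a,v}\op e_{b,u})\,\Om_{ab}\colon\cH_{a,u}\op\cH_{b,v}\to\cH_{a,v}\op\cH_{b,u}.
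\]

Given a base point $o\in G$ and $u,v\in G$, there is a category $\mathfrak H_o(u,v)$ whose objects are the elements of $G$. (In \cite{KNW} the elements $o,u,v$ appear as idempotents $q_o,q_u,q_v$, and we keep only the objects which belong to our admissible family.) The isomorphisms $a\to b$ are the tensors $x\ot y$, where $x$ is a lift of $F_{ab}(u,o)$ and $y$ is a lift of $F_{ab}(o,v)$. The latter operator is a parametrix of $F_{ab}(v,o)$ modulo $\sL^1$. Below, superscripts indicate the summands on which a morphism acts, and $\Sigma$ is the flip of two summands.

\begin{enumerate}
\item[(R1)] \emph{Coproduct} \cite[Definition 10.1]{KNW}. The functor $\Delta_r\colon\mathfrak H_o(u,v)\to\mathfrak H_o(u,r)\ot\mathfrak H_o(r,v)$ sends $x\ot y$ to $(x\ot z^{-1})\ot(z\ot y)$, where $z$ is any lift of $F_{ab}(r,o)$.
\item[(R2)] \emph{Composition} \cite[Definitions 9.10 and 9.11]{KNW}. Put $\Theta:=\Om^{13}_{ab'}(o)\,\Om^{23}_{bb'}(o)\,\Om^{12}_{ab}(o)$. For lifts $x$ of $F_{ab}(u,o)$ and $y$ of $F_{bb'}(u,o)$, let $y*x$ be the unique lift $z$ of $F_{ab'}(u,o)$ with
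\[
\big((z^{13})^{-1}y^{23}x^{12}\big)\op1=[\Theta\op1]\qquad\text{on }P_a\cH\op P_b\cH\op P_{b'}\cH.
\]
Then $(y\ot y'^{-1})\circ(x\ot x'^{-1})=(y*x)\ot(y'*x')^{-1}$.
\item[(R3)] \emph{Change of base point} \cite[Lemma 11.1 and Definition 11.2]{KNW}. To $x\ot y\colon a\to b$ in $\mathfrak H_o(u,v)$ attach the morphism
\[
B_o(x\ot y):=\big([\Sigma^{23}]\,y^{12}x^{13}\big)\op1\colon\cH_{a,u}\op\cH_{b,v}\op P_b\cH\to\cH_{a,v}\op\cH_{b,u}\op P_b\cH,
\]
where $1$ acts on $(P_b-e_{b,o})\cH$ in the third summand. Modulo $\sL^1$, the underlying operator does not depend on $o$. The change of base point $\mathfrak H_o(u,v)\to\mathfrak H_{o'}(u,v)$ is $B_{o'}^{-1}B_o$. (We have inserted the fixed flip $\Sigma^{23}$, which cancels in this composite.)
\item[(R4)] \emph{Group action} \cite[Section 12]{KNW}. An element $g\in G$ acts on $\mathfrak H:=\mathfrak H_1$ by conjugation with $[g\op g]$, which maps $\mathfrak H_1(u,v)$ to $\mathfrak H_g(gu,gv)$, followed by the change of base point from $g$ to $1$.
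\end{enumerate}

Choose a $G$-equivariant family of isomorphisms $\beta(x_0,x_1,x_2)\colon x_0\to x_1$ in $\mathfrak H(x_1,x_2)$, indexed by $G^3$, and write $\beta_{ijk}:=\beta(x_i,x_j,x_k)$. By \cite[Definition 8.5]{KNW}, spelled out at the start of \cite[Section 14]{KNW}, the class $[c]$ is represented by the cocycle $c$ for which
\begin{equation}\label{eq:KNW}
(1\ot\beta_{123})\circ\Delta_{x_2}(\beta_{013})=c(g,h,k)\cdot\beta_{012}\ot\beta_{023},\qquad(x_0,x_1,x_2,x_3)=(1,g,gh,ghk).
\end{equation}
The class does not depend on any of the choices \cite[Lemma 8.7]{KNW}.

\begin{lemma}\label{l:add}
The class $[c]$ is natural with respect to group homomorphisms and multiplicative under direct sums of bipolarised representations. In particular, adding a trivial representation does not change it.
\end{lemma}
\begin{proof}
For naturality, pull back the families $e_{a,u}$ and $\beta$. For a direct sum, use the direct sum of the two families of idempotents. The bilinear operation
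\[
(x\ot y,\ x'\ot y')\mapsto(x\op x')\ot(y\op y')
\]
respects (R1)--(R4), because $\op$ is compatible with composition in $\mathfrak D$. Applying it to the two families $\beta$ multiplies the cocycles in \eqref{eq:KNW}. Finally, the class of a trivial representation is pulled back from the trivial group.
\end{proof}

\subsection{The comparison morphisms}
Let $w\in W(u,v)$ and $a\in G$. Since $we_{a,v}\equiv e_{a,u}w$, the compression
\[
w_a:=e_{a,u}w\colon\cH_{a,v}\to\cH_{a,u}
\]
is Fredholm, and $(ww')_a\equiv w_aw'_a$. If $n\in W(u,u)$ and $\nu$ is a lift of $n_a$, we put $\bar\nu:=\nu\op1$, where $1$ acts on the kernel of $e_{a,u}$. This is a lift of $1+P_aQ_u(n-1)\equiv\kappa_u(n)$. The point is that the last operator does not depend on $a$. The map $\nu\mapsto\bar\nu$ is multiplicative, and it is a bijection from the lifts of $n_a$ to the lifts of $\kappa_u(n)$.

\begin{lemma}\label{l:barconj}
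Let $w\in W(u,v)$ and $n\in W(v,v)$. For lifts $\xi$ of $w_a$ and $\nu$ of $n_a$ we have $\overline{\xi\nu\xi^{-1}}=[w]\,\bar\nu\,[w]^{-1}$.
\end{lemma}
\begin{proof}
Let $\xi'$ be a lift of $(1-e_{a,u})w\colon\ker e_{a,v}\to\ker e_{a,u}$. Then $\overline{\xi\nu\xi^{-1}}=(\xi\op\xi')\,\bar\nu\,(\xi\op\xi')^{-1}$. The morphism $\xi\op\xi'$ is a lift of $w$, so it is a scalar multiple of $[w]$.
\end{proof}

The next result is proved in Section \ref{s:proofs}.

\begin{prop}\label{p:m}
Suppose that the bipolarisation is ample. To each $w\in W(u,v)$ and each pair of lifts $\xi$ of $w_a$ and $\eta$ of $w_b$, one can attach an isomorphism $m(\xi,\eta)\colon a\to b$ in $\mathfrak H(u,v)$ such that:
\begin{enumerate}
\item $m(\lambda\xi,\eta)=\lambda^{-1}m(\xi,\eta)$ for $\lambda\in\cc^*$;
\item $m(\eta,\zeta)\circ m(\xi,\eta)=m(\xi,\zeta)$ if $\zeta$ is a lift of $w_{b'}$;
\item $\Delta_v\,m(\xi\xi',\eta\eta')=m(\xi,\eta)\ot m(\xi',\eta')$ if $w'\in W(v,v')$ and $\xi',\eta'$ are lifts of $w'_a,w'_b$;
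\item $m(\nu_a\xi,\nu_b\eta)=m(\xi,\eta)$ if $n\in W(u,u)$ and $\nu_a,\nu_b$ are lifts of $n_a,n_b$ with $\bar\nu_a=\bar\nu_b$;
\item $g\cdot m(\xi,\eta)=m([g]\xi[g]^{-1},[g]\eta[g]^{-1})$ for $g\in G$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:A}]
By Lemmas \ref{l:ample} and \ref{l:add} we may assume that the bipolarisation is ample. Proposition \ref{p:crossed} then provides the crossed sequence. Given $t_g$ and $\hat n_{g,h}$, we construct a family $\beta$ for which $c=c_{\det}$.

For $x_0,x_1,x_2\in G$, with $g=x_0^{-1}x_1$ and $h=x_1^{-1}x_2$, put
\[
w_{01}:=x_0t_gx_1^{-1}\in W(x_0,x_1),\qquad\hat n_{012}:=[x_0]\hat n_{g,h}[x_0]^{-1}.
\]
As for $\beta$, the indices name the arguments. Then $\hat n_{012}$ is a lift of $\kappa_{x_0}(n_{012})$, where $n_{012}:=w_{01}w_{12}w_{02}^{-1}$. Since $G$ acts freely on $G^2$, we may choose an equivariant family of lifts $\eta_{01}$ of $(w_{01})_{x_0}$. Let $\xi_{012}$ be the unique lift of $(w_{12})_{x_0}$ with
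\begin{equation}\label{eq:xi}
\overline{\eta_{01}\,\xi_{012}\,\eta_{02}^{-1}}=\hat n_{012},
\end{equation}
and define $\beta_{012}:=m(\xi_{012},\eta_{12})\colon x_0\to x_1$ in $\mathfrak H(x_1,x_2)$. This family is equivariant by Proposition \ref{p:m} (5).

Now let $(x_0,x_1,x_2,x_3)=(1,g,gh,ghk)$. For $j=0,1$, let $\nu_j$ be the lift of $(n_{123})_{x_j}$ with $\bar\nu_j=\hat n_{123}$. We claim that
\begin{equation}\label{eq:nu}
\eta_{12}\,\xi_{123}=\nu_1\eta_{13}\qquad\text{and}\qquad\xi_{012}\,\xi_{023}=c_{\det}(g,h,k)\cdot\nu_0\,\xi_{013}.
\end{equation}
The first identity is \eqref{eq:xi} for the triple $(x_1,x_2,x_3)$. Both sides of the second are lifts of $(w_{12}w_{23})_{x_0}$. Multiply them by $\eta_{01}$ on the left and by $\eta_{03}^{-1}$ on the right, and apply the bar. By \eqref{eq:xi} and Lemma \ref{l:barconj}, the identity becomes
\[
\hat n_{012}\,\hat n_{023}=c_{\det}(g,h,k)\cdot[w_{01}]\hat n_{123}[w_{01}]^{-1}\,\hat n_{013}.
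\]
This is \eqref{eq:cdet}, because $w_{01}g=t_g$.

From \eqref{eq:nu} and parts (4), (1) and (3) of Proposition \ref{p:m} we obtain
\[
\Delta_{x_2}(\beta_{013})=\Delta_{x_2}m(\nu_0\xi_{013},\nu_1\eta_{13})=c_{\det}(g,h,k)\cdot m(\xi_{012},\eta_{12})\ot m(\xi_{023},\xi_{123}).
\]
By part (2), composition with $1\ot\beta_{123}=1\ot m(\xi_{123},\eta_{23})$ gives $c_{\det}(g,h,k)\cdot\beta_{012}\ot\beta_{023}$. Comparing with \eqref{eq:KNW}, we see that $c=c_{\det}$.
\end{proof}

\section{The integral formula}\label{s:integral}
In this section we compute $[c]$ on the cycles which come from smooth simplices. The method is a hands-on version of van Est differentiation.

\begin{assu}\label{a:frechet}
Let $\cA$ be a unital Fr\'echet algebra with an open group of units, represented continuously and unitally on $\cH$. Let $P,Q$ be commuting idempotents such that $[P,a][Q,a']$ and $[P,[Q,a]]$ are of trace class for all $a,a'\in\cA$.
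\end{assu}

By the Leibniz rule, $[Q,a][P,a']$ is then of trace class too. By the closed graph theorem, these expressions are continuous as maps into $\sL^1$. The identity $P_g=P-[P,g]g^{-1}$ and its analogue for $Q$ show that $(P,Q)$ is a bipolarisation for $\cA^*$. The assumption passes to $M_N(\cA)$, and by Lemma \ref{l:add} the classes $[c]$ on the groups $GL_N(\cA)$ are the restrictions of the class on $GL(\cA)$.

\begin{notation}
Let $GL_N^{\rel}(\cA)$ be the simplicial set of smooth maps $\sigma\colon\Delta^p\to GL_N(\cA)$ modulo left translation. Evaluation at the vertices defines
\[
\iota\colon GL_N^{\rel}(\cA)\to BGL_N(\cA),\qquad\sigma\mapsto\big(\sigma(0)^{-1}\sigma(1),\ldots,\sigma(p-1)^{-1}\sigma(p)\big).
\]
Write $\om=\sigma^{-1}d\sigma=\sum_i\om_i\,dx_i$. For a continuous $n$-linear form $\varphi$ on $M_N(\cA)$, put
\[
\varphi(\om,\ldots,\om):=\sum_{i_1,\ldots,i_n}\varphi(\om_{i_1},\ldots,\om_{i_n})\,dx_{i_1}\wedge\ldots\wedge dx_{i_n}.
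\]
This form can be integrated over chains in $GL_N^{\rel}(\cA)$. Cyclic cochains on $\cA$ are extended to $M_N(\cA)$ by means of the matrix trace.
\end{notation}

If $\psi$ is an antisymmetric bilinear form, its Hochschild coboundary is $\mathsf b\psi(a_0,a_1,a_2)=-\sum_{\mathrm{cyc}}\psi(a_0,a_1a_2)$. The equation $d\om=-\om^2$ therefore gives
\begin{equation}\label{eq:exact}
3\,d\big(\psi(\om,\om)\big)=-2\,\mathsf b\psi(\om,\om,\om).
\end{equation}

\begin{lemma}\label{l:cyclic}
The form $\tau$ in \eqref{eq:tau} is a cyclic $2$-cocycle. Put
\[
f(a_0,a_1,a_2):=\Tr\big(Q[P,a_0]Qa_1(1-Q)a_2Q\big),\qquad\psi(a_0,a_1):=\Tr\big([P,[Q,[Q,a_0]]]a_1\big).
\]
Then $\psi$ is antisymmetric and $2\sum_{\mathrm{cyc}}f=\tau+\mathsf b\psi$.
\end{lemma}
\begin{proof}
The trace defining $f$ exists because $Qa_1(1-Q)=[Q,a_1](1-Q)$. Since $[P,\cdot]$ and $[Q,\cdot]$ are derivations, $\tau$ is a Hochschild cocycle.

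Decompose the Hilbert space into the four joint eigenspaces of $P$ and $Q$, with eigenvalues $(p_i,q_i)\in\{0,1\}^2$, and write $a^{ij}$ for the blocks of $a$. Call $i$ and $j$ \emph{opposite} if $p_i\neq p_j$ and $q_i\neq q_j$. In this case $a^{ij}$ is of trace class. We have $\psi(a_0,a_1)=\sum(p_i-p_j)(q_i-q_j)^2\Tr(a_0^{ij}a_1^{ji})$, which is antisymmetric. Each of $f$, $\tau$ and $\mathsf b\psi$ is a linear combination of the traces $\Tr(a_0^{ij}a_1^{jk}a_2^{ki})$, with respective coefficients
\[
(p_i-p_j)q_iq_j(1-q_k),\qquad\sum_{\mathrm{cyc}}(p_i-p_j)(q_i+q_j),\qquad-\sum_{\mathrm{cyc}}(p_i-p_j)(q_i-q_j)^2.
\]
These coefficients vanish unless two of $i,j,k$ are opposite. So every product which occurs has a trace class factor, and may be permuted cyclically under the trace. It follows that $\tau$ is cyclic. The last claim follows from $\sum_{\mathrm{cyc}}(p_i-p_j)q_iq_jq_k=0$ and $2q_iq_j=q_i+q_j-(q_i-q_j)^2$.
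\end{proof}

\begin{theorem}\label{t:int}
Under Assumption \ref{a:frechet}, every $z\in H_3(GL_N^{\rel}(\cA),\zz)$ satisfies
\[
\inn{[c],\iota_*z}=\pm\exp\Big(\frac16\int_z\tau(\om,\om,\om)\Big).
\]
\end{theorem}
\begin{proof}
For $g$ near $1$, the operator $t_g:=QgQ+(1-Q)g(1-Q)$ is invertible, and $g-t_g=(2Q-1)(Q-Q_g)g\in\cI$. For $g,h$ near $1$, the operator $A_{g,h}:=\kappa(t_gt_ht_{gh}^{-1})$ is invertible. Extend these operators by the identity on the summand $\cH'$ of Lemma \ref{l:ample}, put $\hat n_{g,h}:=[A_{g,h}]$ near $1$, and make arbitrary choices elsewhere. By Theorem \ref{t:A} we obtain a representative of $[c]$ which, near $(1,1,1)$, equals $\pm\det D(g,h,k)$, where $D(g,h,k)$ is the operator in \eqref{eq:det}.

\emph{Step 1: the expansion of $D$.} Write $g=1+X$, $h=1+Y$ and $k=1+Z$. Put $X_+:=QXQ$ and
\[
R(X,Y):=(XY)_+-X_+Y_+=QX(1-Q)YQ,\qquad\text{so that}\qquad A_{g,h}=1-PR(X,Y)t_{gh}^{-1}.
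\]
The operator $D-1$ is a norm convergent power series in $X,Y,Z$, and it vanishes when one of them is zero. Hence it equals its trilinear term up to terms of order four. Each of the four factors $t_gA_{h,k}t_g^{-1}$, $A_{g,hk}$, $A_{gh,k}^{-1}$ and $A_{g,h}^{-1}$ is $1$ plus terms of order at least two. So the trilinear term of $D$ is the sum of their trilinear terms, namely
\[
\begin{split}
-[X_+,PR(Y,Z)]&-P\big(R(X,YZ)-R(X,Y)Z_+-R(X,Z)Y_+\big)\\
&+P\big(R(XY,Z)-R(X,Z)Y_+-R(Y,Z)X_+\big).
\end{split}
\]
Since $R(XY,Z)-R(X,YZ)+R(X,Y)Z_+=X_+R(Y,Z)$, this equals $[P,X_+]R(Y,Z)$. Its trace is $f(X,Y,Z)$.

\emph{Step 2: control in the trace norm.} Suppose that $g,h,k$ stay near $1$ and depend smoothly on a point of a manifold with corners $U$. By the continuity noted after Assumption \ref{a:frechet}, the relations \eqref{eq:bipol} hold for the group $C^\infty(U,GL_N(\cA))$ in the ring $C^\infty(U,\sL)$ modulo the ideal $C^\infty(U,\sL^1)$. The congruence $D\equiv1$ follows from the multiplicativity of $\kappa$ and from \eqref{eq:kappaconj}, and these were derived from \eqref{eq:bipol} by ring operations alone. The same derivation shows that $D-1\in C^\infty(U,\sL^1)$.

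The derivatives of this $\sL^1$-valued function may be computed in the operator norm. Let $\sigma\colon\Delta^3\to GL_N(\cA)$ be smooth, and let $x_0,\ldots,x_3\in\Delta^3$ have mutual distances at most $\delta$. Taylor's theorem in $\sL^1$ and Step 1 give, uniformly as $\delta\to0$,
\begin{equation}\label{eq:taylor}
\begin{split}
&\log\det D\big(\sigma(x_0)^{-1}\sigma(x_1),\sigma(x_1)^{-1}\sigma(x_2),\sigma(x_2)^{-1}\sigma(x_3)\big)\\
&\qquad=f\big(\om_{x_0}(x_1-x_0),\om_{x_0}(x_2-x_1),\om_{x_0}(x_3-x_2)\big)+O(\delta^4).
\end{split}
\end{equation}

\emph{Step 3: Riemann sums.} Realise $\Delta^3$ as $\{1\geq s_1\geq s_2\geq s_3\geq0\}\subseteq\rr^3$, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis. The $n$-th edgewise subdivision of $\Delta^3$ consists of the $n^3$ simplices $(x_0,\ldots,x_3)$ contained in it with
\[
x_0\in\tfrac1n\zz^3,\qquad x_j-x_{j-1}=\tfrac1n\epsilon_{\pi(j)},\qquad\pi\in S_3,
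\]
each counted with the sign $\sgn(\pi)$. This subdivision is a natural chain map, naturally homotopic to the identity, so it does not change the homology class of a cycle representing $z$. For large $n$ we thus have $\inn{[c],\iota_*z}=\pm\exp(S_n)$, where $S_n$ is the signed sum of the left hand sides of \eqref{eq:taylor} over the subdivided cycle.

A lattice cube contained in $\Delta^3$ contributes
\[
n^{-3}\sum_{\pi\in S_3}\sgn(\pi)f(\om_{\pi(1)},\om_{\pi(2)},\om_{\pi(3)})(x_0)+O(n^{-4}).
\]
The remaining $O(n^2)$ simplices contribute $O(n^{-3})$ each. Hence $S_n\to\int_zf(\om,\om,\om)$. A cyclic permutation of the arguments of $f$ does not change the $3$-form $f(\om,\om,\om)$. By Lemma \ref{l:cyclic}, Equation \eqref{eq:exact} and Stokes' theorem, the limit is therefore $\frac16\int_z\tau(\om,\om,\om)$.
\end{proof}

We often use the theorem in the following form. Let $X$ be a closed oriented $3$-manifold and let $\rho\colon\pi_1(X)\to GL_N(\cA)$ be a homomorphism. Suppose that $\phi\colon\widetilde X\to GL_N(\cA)$ is smooth with $\phi(\gamma x)=\rho(\gamma)\phi(x)$. A smooth ordered triangulation of $X$ then defines a cycle $z$ with $\iota_*z=\rho_*[X]$, and so
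\begin{equation}\label{eq:manifold}
\inn{[c],\rho_*[X]}=\pm\exp\Big(\frac16\int_X\tau(\om,\om,\om)\Big),\qquad\om=\phi^{-1}d\phi.
\end{equation}

\section{Comparison with the multiplicative character}\label{s:mult}
Let $\theta$ be zero or irrational. The algebra $\cA_\theta$ consists of the rapidly decreasing series in unitary monomials $U^m=U_1^{m_1}U_2^{m_2}$, $m\in\zz^2$, and its group of units is open. It acts on $L^2(\TT^2)=\ell^2(\zz^2)$, where $U^m$ is the shift by $m$ times a diagonal unitary. The projections $P$ and $Q$ are the indicator functions of $\{n_1\geq0\}$ and $\{n_2\geq0\}$. We let $\tr_\theta$ be the canonical trace and put $\partial_j(U^m):=m_jU^m$.

\begin{lemma}\label{l:torus}
The algebra $\cA_\theta$ satisfies Assumption \ref{a:frechet}, and
\[
\tau(a_0,a_1,a_2)=\tr_\theta\big(a_0(\partial_1a_1\,\partial_2a_2-\partial_2a_1\,\partial_1a_2)\big).
\]
For $\theta=0$ this equals $(2\pi i)^{-2}\int_{\TT^2}a_0\,da_1\wedge da_2$.
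\end{lemma}
\begin{proof}
We have $[P,U^m]=(P-U^mP(U^m)^{-1})U^m$, and the first factor is $\sgn(m_1)$ times the indicator function of a strip of width $|m_1|$. Hence $U^l[P,U^m][Q,U^n]$ is $U^lU^mU^n$ multiplied by $\sgn(m_1n_2)$ times the indicator function of a rectangle with $|m_1n_2|$ points. Its trace norm is $|m_1n_2|$, and its trace is $m_1n_2\tr_\theta(U^lU^mU^n)$. The same holds with the two variables interchanged, and similarly $\|[P,[Q,U^m]]\|_1=|m_1m_2|$. The lemma follows by summation.
\end{proof}

Let $\cF$ be the even Fredholm module on $L^2(\TT^2)\op L^2(\TT^2)$ whose operator $F$ is the phase of the Dirac operator, extended by an odd symmetry on the kernel. Let $\gamma$ be the grading. As in \cite[Section 1.3]{KNW}, put
\[
\Ch(\cF)(a_0,a_1,a_2):=\tfrac12\Tr\big(\gamma F[F,a_0][F,a_1][F,a_2]\big).
\]
We use three known facts.
\begin{enumerate}
\item[(a)] The continuous cyclic cohomology $HC^2(\cA_\theta)$ is spanned by $\tau$ and $(a_0,a_1,a_2)\mapsto\tr_\theta(a_0a_1a_2)$ \cite[Part II, Theorems 46 and 53]{Con85}.
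\item[(b)] For a projection $e$ over $\cA_\theta$, both $\Ch(\cF)(e,e,e)$ and $2\pi i\,\tau(e,e,e)$ equal the index of the Dirac operator twisted by $e$, up to signs which do not depend on $e$. There is a projection of index $\pm1$. For irrational $\theta$ it can be taken in $\cA_\theta$ itself \cite{Con80}, \cite[Section IV.6]{Con94}.
\item[(c)] $K_3^{\tp}(\cA_\theta)=\pi_2(GL(\cA_\theta))\cong\zz^2$. This follows from \cite{PV} and Bott periodicity, since $\cA_\theta$ is closed under holomorphic functional calculus in its $C^*$-completion.
\end{enumerate}
By (a) and (b), a class in $HC^2(\cA_\theta)$ is determined by its pairings with projections. Therefore $\Ch(\cF)$ is cohomologous to $\pm2\pi i\,\tau$.

We next recall the part of the definition of $M(\cF)$ which we need \cite{CK,Kar}. The space $GL^{\rel}(\cA):=\bigcup_NGL_N^{\rel}(\cA)$ is the homotopy fibre of $BGL(\cA)\to BGL(\cA)^{\tp}$. It has the same homology as the homotopy fibre of $BGL(\cA)^+\to BGL(\cA)^{\tp}$, whose homotopy groups are the groups $K_n^{\rel}(\cA)$. We have an exact sequence
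\begin{equation}\label{eq:les}
K_3^{\rel}(\cA)\to K_3^{\alg}(\cA)\to K_3^{\tp}(\cA)\to K_2^{\rel}(\cA).
\end{equation}
Suppose that $x\in K_3^{\alg}(\cA)$ is the image of an element of $K_3^{\rel}(\cA)$ with Hurewicz image $z\in H_3(GL^{\rel}(\cA),\zz)$. Then $M(\cF)(x)$ is the pairing of $\Ch(\cF)$ with the relative Chern character of this element:
\begin{equation}\label{eq:M}
M(\cF)(x)=\frac16\int_z\Ch(\cF)(\om,\om,\om)\mod(2\pi i)^2\zz.
\end{equation}

\begin{remark}\label{r:norm}
The normalisations of the relative Chern character in the literature differ by constant factors. In \cite[Section 1.3]{KNW}, the group $K_4^{\tp}=\zz$ of the universal algebra is mapped onto $(2\pi i)^2\zz$. This forces the constant $\frac16$ up to sign. Indeed, by Bott periodicity a generator is the map $v\mapsto v\ot e+1\ot(1-e)$ on $SU(2)$, where $e$ is an idempotent of index one, and
\begin{equation}\label{eq:su2}
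\int_{SU(2)}\tr\big((v^{-1}dv)^3\big)=\pm24\pi^2.
\end{equation}
Changing the remaining sign has the same effect as reversing the grading. We use \eqref{eq:M}, together with the grading for which $\Ch(\cF)$ is cohomologous to $+2\pi i\,\tau$. With the other grading, the two sides in Theorem \ref{t:C} are inverse to each other.
\end{remark}

\begin{lemma}\label{l:topzero}
The map $K_3^{\alg}(\cA_\theta)\to K_3^{\tp}(\cA_\theta)$ is zero.
\end{lemma}
\begin{proof}
For $j=1,2$, the form $\psi_j(a_0,a_1):=\tr_\theta(a_0\partial_ja_1)$ is a cyclic $1$-cocycle. By \eqref{eq:exact}, integration of $\psi_j(\om,\om)$ defines a homomorphism on $H_2(GL^{\rel}(\cA_\theta),\zz)$, and hence on $K_2^{\rel}(\cA_\theta)$. Composing with the last map in \eqref{eq:les}, we obtain up to sign the homomorphism
\[
\pi_2(GL(\cA_\theta))\to\cc^2,\qquad u\mapsto\Big(\int_{S^2}\psi_j(u^{-1}du,u^{-1}du)\Big)_{j=1,2}.
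\]
Let $p\colon S^2\to M_2(\cc)$ be the Bott projection and take $u:=p\ot U_k+(1-p)\ot1$. Then
\[
u^{-1}du=p\,dp\ot(1-U_k^{-1})+(1-p)\,dp\ot(U_k-1),
\]
and hence $\psi_j(u^{-1}du,u^{-1}du)=-2\delta_{jk}\tr(p\,dp\,dp)$. The integral of $\tr(p\,dp\,dp)$ is non-zero, so the image of our homomorphism has rank two. By (c), the homomorphism is injective. Thus the last map in \eqref{eq:les} is injective, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
By Lemma \ref{l:topzero}, the element $x$ lifts to $K_3^{\rel}(\cA_\theta)$. Let $z$ be the Hurewicz image of a lift, so that $\iota_*z=\hur(x)$. By \eqref{eq:exact}, we may replace $\Ch(\cF)$ by $2\pi i\,\tau$ in \eqref{eq:M}. Theorem \ref{t:int} now gives
\begin{equation}\label{eq:sqrt}
\inn{[c],\hur(x)}=\pm\exp\Big(\frac1{2\pi i}M(\cF)(x)\Big),
\end{equation}
and it remains to square both sides.
\end{proof}

\section{The group $3$-cocycle on double loop groups}\label{s:loop}
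We now take $\theta=0$ and compare $[c]$ with secondary characteristic classes.

\subsection{Cheeger-Simons invariants}
A homomorphism $\rho\colon\pi_1(X)\to GL_N(\cA_0)$ defines the vector bundle
\[
V_\rho:=(\widetilde X\times\TT^2\times\cc^N)/\pi_1(X),\qquad\gamma\cdot(x,z,v)=(\gamma x,z,\rho(\gamma)(z)v),
\]
over $X\times\TT^2$. It carries a flat partial connection along $X$. We call a connection \emph{adapted} if it extends this partial connection. For a closed oriented $3$-manifold $X$, let $\hat c_3(\rho)$ and $\hat s_3(\rho)$ be the values on $[X\times\TT^2]$ of the $\cc/\zz$-valued Cheeger-Simons characters of an adapted connection \cite{CS}.

The curvature of an adapted connection has positive degree along $\TT^2$, and so does the difference of two adapted connections. A product of three such forms is zero. Hence the Chern-Weil forms and the transgression forms of cubic invariant polynomials vanish. It follows that $\hat c_3(\rho)$ and $\hat s_3(\rho)$ do not depend on the adapted connection, and that they are bordism invariants of $(X,\rho)$. Oriented bordism agrees with integral homology in degree $3$, so they define homomorphisms on $H_3(GL(\cA_0),\zz)$.

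The character $\hat s_3$ is additive under direct sums. For $SL_N(\cc)$-connections it equals $3\hat c_3$. Along a path of connections $\nabla_s$ with curvatures $R_s$ we have
\begin{equation}\label{eq:variation}
\frac{d}{ds}\hat s_3=-\frac{3}{(2\pi i)^3}\int\tr(\dot\nabla_sR_s^2),\qquad\text{and for $SL_N(\cc)$}\qquad\frac{d}{ds}\hat c_3=-\frac{1}{(2\pi i)^3}\int\tr(\dot\nabla_sR_s^2).
\end{equation}

\begin{prop}\label{p:SL}
If $\rho$ takes values in $SL_N(\cA_0)$, then $\inn{[c],\rho_*[X]}^2=\exp(2\pi i\,\hat c_3(\rho))$.
\end{prop}
\begin{proof}
Both sides depend only on the class $\rho_*[X]\in H_3(SL(\cA_0),\zz)$. We first show that every such class has a representative for which $V_\rho$ is trivial.

Since $SL_N(\cc)$ is $2$-connected, the group $SL_N(\cA_0)$ is connected. It is therefore generated by elementary matrices, as these generate an open subgroup. So $BSL(\cA_0)^+$ is simply connected, and by the Hurewicz theorem its third homotopy group $K_3^{\alg}(\cA_0)$ maps onto $H_3(SL(\cA_0),\zz)$. The group $\pi_3(BSL(\cA_0)^{\tp})$ is a direct summand of $K_3^{\tp}(\cA_0)$. By Lemma \ref{l:topzero}, every element of $K_3^{\alg}(\cA_0)$ thus lifts to the homotopy fibre of $BSL(\cA_0)^+\to BSL(\cA_0)^{\tp}$. This fibre has the same homology as the homotopy fibre of $BSL(\cA_0)\to BSL(\cA_0)^{\tp}$. Representing homology classes of the latter by manifolds, and increasing $N$, we may assume that $V_\rho$ is trivial as an $SL_N(\cc)$-bundle.

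A smooth frame of $V_\rho$ is then a smooth map $\phi\colon\widetilde X\to SL_N(\cA_0)$ as in \eqref{eq:manifold}. In this frame, $d+\om$ is an adapted connection, where $\om=\phi^{-1}d_X\phi$. The path $d+s\om$ starts at the trivial connection and has curvature $s\,d_{\TT^2}\om+(s^2-s)\om^2$. By \eqref{eq:variation} and Lemma \ref{l:torus},
\[
\hat c_3(\rho)=-\frac1{3(2\pi i)^3}\int_{X\times\TT^2}\tr\big(\om\,(d_{\TT^2}\om)^2\big)=\frac1{2\pi i}\cdot\frac13\int_X\tau(\om,\om,\om).
\]
The change of sign comes from moving the differentials along $X$ to the front. We conclude by \eqref{eq:manifold}.
\end{proof}

\subsection{Symbols}
Let $f_1,f_2,f_3\in\cA_0^*$ and $X=\rr^3/\zz^3$. Let $\chi_j\colon\zz^3\to\cA_0^*$ send the $j$-th generator to $f_j$ and the other two to $1$. Then $\{f_1,f_2,f_3\}=(\chi_1\chi_2\chi_3)_*[X]$. The symbol is alternating and multiplicative in each variable. Put
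\[
\rho:=\chi_1\chi_2\chi_3\op\chi_1^{-1}\op(\chi_2\chi_3)^{-1}\colon\zz^3\to SL_3(\cA_0).
\]
The last two summands factor through $\zz$ and $\zz^2$, so they send $[X]$ to zero. Lemma \ref{l:add}, Proposition \ref{p:SL} and the additivity of $\hat s_3$ give
\begin{equation}\label{eq:symSL}
\inn{[c],\{f_1,f_2,f_3\}}^2=\exp(2\pi i\,\hat c_3(\rho))\qquad\text{and}\qquad\hat s_3(\chi_1\chi_2\chi_3)=3\hat c_3(\rho).
\end{equation}

\begin{lemma}\label{l:exp}
For $a\in\cA_0$ and $g,h\in\cA_0^*$ we have
\[
\inn{[c],\{e^a,g,h\}}^2=\exp\Big(\frac2{(2\pi i)^2}\int_{\TT^2}a\,\frac{dg}g\wedge\frac{dh}h\Big).
\]
\end{lemma}
\begin{proof}
Take $(f_1,f_2,f_3)=(e^{sa},g,h)$ with $0\leq s\leq1$. The bundle $V_{\chi_1}$ has the frame $e^{sx_1a}$, in which $d+sa\,dx_1$ is an adapted connection. On $V_{\chi_2\chi_3}$ we have the adapted connection $d-x_2\frac{dg}g-x_3\frac{dh}h$, with curvature $R=-dx_2\wedge\frac{dg}g-dx_3\wedge\frac{dh}h$. In this way we obtain a path of adapted connections on one fixed $SL_3(\cc)$-bundle, and along it
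\[
\tr(\dot\nabla_sR_s^2)=a\,dx_1\wedge R^2=-2a\,dx_1\wedge dx_2\wedge dx_3\wedge\frac{dg}g\wedge\frac{dh}h.
\]
For $s=0$ the symbol is zero. The lemma follows from \eqref{eq:variation} and \eqref{eq:symSL}.
\end{proof}

In particular, we recover the value $\inn{[c],\{z_1,z_2,\lambda\}}=\pm\lambda$ found in \cite[Corollary 14.6]{KNW}, without having used that computation.

\begin{proof}[Proof of Theorem \ref{t:B}]
(1) The first claim is Proposition \ref{p:SL}. Both sides of the second claim are multiplicative under direct sums, and they agree on $\rho\op(\det\rho)^{-1}$. So we may assume that $N=1$.

The torsion subgroup of $\cA_0^*$ is the divisible group $\mu$ of constant roots of unity. Hence $\cA_0^*=\mu\times B$ with $B$ torsion free. We have $H_*(B,\zz)=\Lambda^*B$ and $H_2(\mu,\zz)=0$. By the K\"unneth formula, $H_3(\cA_0^*,\zz)$ is generated by symbols and by $H_3(\mu,\zz)$. On symbols the claim follows from \eqref{eq:symSL}. On $H_3(\mu,\zz)$ both sides are trivial. Indeed, constants commute with $Q$, so we may take $t_g=g$ and $A_{g,h}=1$ in Theorem \ref{t:A}. On the other side, $V_\rho$ and its connection are pulled back from the $3$-manifold $X$, so $\hat s_3(\rho)=0$.

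(2) Let $\Phi(f,g,h)$ be the right hand side of \eqref{eq:symbol}. Changing a branch of $\log f$ or $\log g$ changes the exponents by elements of $2\pi i\zz$. Thus $\Phi$ is well defined and multiplicative in each variable. The group $\cA_0^*$ is generated by $z_1$, $z_2$ and the exponentials, so it suffices to consider the following cases.

If $f=e^a$, the claim is Lemma \ref{l:exp}.

Let $f=z_j$ and $g=e^b$, and put $\alpha:=dh/h$. Stokes' theorem on the square gives
\[
\int t\,db\wedge\alpha=\int_{t=1}b\,\alpha-\int b\,dt\wedge\alpha,\qquad\int s\,db\wedge\alpha=-\int_{s=1}b\,\alpha-\int b\,ds\wedge\alpha.
\]
Hence $\Phi(z_j,e^b,h)=\Phi(e^b,z_j,h)^{-1}$, and the claim follows since the symbol is alternating.

If $f=g=z_j$, the symbol is zero. The total exponent in $\Phi$ is $-2\pi i\,w_2(h)$ for $j=1$ and $2\pi i\,w_1(h)$ for $j=2$, so $\Phi=1$.

Finally, let $\ell$ be a logarithm of $h$ on the square and put $I:=\iint\ell\,dt\,ds$. Integration by parts gives
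\[
\int t\,ds\wedge d\ell-\int_{t=1}s\,d\ell=I-\ell(1,1),\qquad\int s\,dt\wedge d\ell+\int_{s=1}t\,d\ell=\ell(1,1)-I.
\]
Therefore $\Phi(z_1,z_2,h)=\Phi(z_2,z_1,h)^{-1}=\exp(2I)$. For $h=z_j$ this is $1$, as required. For $h=e^a$ it is the value which Lemma \ref{l:exp} assigns to $\{e^a,z_1,z_2\}=\{z_1,z_2,e^a\}$.
\end{proof}

\begin{remark}\label{r:determined}
The proof of (1) shows how to find every value of $[c]$ on $GL_N(\cA_0)$. The value on $\rho$ is the value on $\rho\op(\det\rho)^{-1}$, given by Proposition \ref{p:SL}, divided by the value on $(\det\rho)^{-1}$. The latter is determined by \eqref{eq:symbol} and by the triviality of $[c]$ on $\mu$. The class on $C^\infty(\TT^2,\Gamma)$ is pulled back from $GL_N(\cA_0)$, with $N=\dim V$.
\end{remark}

\section{Non-triviality and the sign ambiguity}\label{s:nontriv}

\begin{proof}[Proof of Corollary \ref{c:nontriv}]
(1) Suppose that $\tr_V(\xi^3)\neq0$. Choose real functions $a_1,a_2,a_3\in\cA_0$ with $\tau(a_1,a_2,a_3)\neq0$. For $s\in\rr$, apply \eqref{eq:manifold} to $X=\rr^3/\zz^3$ and
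\[
\phi(x):=\exp\big((sx_1a_1+x_2a_2+x_3a_3)\xi\big)\in C^\infty(\TT^2,\Gamma).
\]
The resulting value of $[c]$ is $\pm\exp\big(s\tr_V(\xi^3)\tau(a_1,a_2,a_3)\big)$. For suitable $s$ this is not a root of unity.

Suppose now that the cubic form vanishes. By \eqref{eq:variation}, the character $\hat s_3$ of the vector bundle associated to a principal $\Gamma$-bundle does not depend on the $\Gamma$-connection, and its curvature is zero. Apply this to a principal $\Gamma$-bundle over a compact manifold whose classifying map to $B\Gamma$ is highly connected. By naturality, $\hat s_3$ is given on all principal $\Gamma$-bundles over closed $5$-manifolds by a single homomorphism $H_5(B\Gamma,\zz)\to\cc/\zz$. The group $H_5(B\Gamma,\zz)$ is finite, because $\Gamma$ is homotopy equivalent to a compact subgroup. For $\rho\colon\pi_1(X)\to C^\infty(\TT^2,\Gamma)$, the bundle $V_\rho$ is associated to a principal $\Gamma$-bundle with an adapted $\Gamma$-connection. Theorem \ref{t:B} (1) thus shows that $[c]$ has finite order.

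If $\Gamma$ is connected, simply connected and semisimple, then it acts through $SL(V)$, and the same argument applies to $\hat c_3$. Since $\Gamma$ is $2$-connected, the homology suspension gives $H_5(B\Gamma,\zz)\cong H_4(\Gamma,\zz)\cong H_3(\Omega\Gamma,\zz)$. The last group is zero, as the homology of $\Omega\Gamma$ is concentrated in even degrees \cite{Bot}. Hence $\hat c_3(\rho)=0$ for all $\rho$, and $[c]$ is trivial.

(2) Let $e\in\cA_\theta$ be a projection with $2\pi i\,\tau(e,e,e)=\pm1$. Let $X$ be the quotient of $SU(2)$ by the left action of the matrices $\operatorname{diag}(\zeta,\zeta^{-1})$ with $\zeta^n=1$. Put $\phi(v):=v\ot e+1\ot(1-e)\in GL_2(\cA_\theta)$. The corresponding $\rho$ is the direct sum of the two homomorphisms $\zeta\mapsto\zeta^{\pm1}e+1-e$ with values in $\cA_\theta^*$. Since $\om=v^{-1}dv\ot e$, Equations \eqref{eq:manifold} and \eqref{eq:su2} give
\[
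\inn{[c],\rho_*[X]}=\pm\exp(2\pi i/n)
\]
for a suitable orientation. By Lemma \ref{l:add}, this is a product of two values of the class on $\cA_\theta^*$. As $n$ is arbitrary, that class has infinite order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sign}]
Let $y:=z_1*z_2*i\in K_3^{\alg}(\cA_0)$ be the Loday product, where $i$ is the constant function $\sqrt{-1}$. We use two standard properties of this product \cite[Chapter IV]{Wei}. First, the pull back of $y\colon S^3\to BGL(\cA_0)^+$ along the collapse map $\rr^3/\zz^3\to S^3$ is, up to sign, the virtual representation $(\chi_1-1)(\chi_2-1)(\chi_3-1)$ formed from $(f_1,f_2,f_3)=(z_1,z_2,i)$. Second, multiplication by $-1\in K_1^{\alg}(\zz)$ is composition with the Hopf map.

By Lemma \ref{l:add}, the class $[c]$ is primitive for the block sum on $BGL(\cA_0)^+$. In the expansion of the virtual representation, only $\chi_1\chi_2\chi_3$ can contribute, since the other terms factor through $\zz^2$. Lemma \ref{l:exp} therefore gives
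\[
\inn{[c],\hur(y)}=\pm i.
\]
On the other hand, $2y=z_1*z_2*(-1)$ factors through $S^2$, so $2\hur(y)=0$. For all large $N$, the class $\hur(y)$ comes from an element of order two in $H_3(GL_N(\cA_0),\zz)$. A $\cc^*$-valued lift of $[c]$ would send this element to $i$ or $-i$, which is impossible.

Finally, \eqref{eq:sqrt} shows that $\exp\big(\frac1{2\pi i}M(\cF)(2y)\big)=(\pm i)^2=-1$. Thus $M(\cF)(2y)\neq0$, although $\hur(2y)=0$.
\end{proof}

\section{Proofs of properties of the comparison morphisms}\label{s:proofs}
It remains to prove Proposition \ref{p:m}. We return to the setting of Section \ref{s:compare} and assume that the bipolarisation is ample. An operator on the image of an idempotent is extended by zero to its kernel, unless $\op1$ is written. Operators on $\cH$ act diagonally on $\cH\op\cH$.

Everything rests on the observation that $\Om_{ab}$ behaves like the flip when it meets $\cI$. Indeed, multiplication by an element of $\cI$ turns every non-empty word in $P_a,P_b$ into $P$, modulo $\sL^1$. So \eqref{eq:Omega} gives
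\begin{equation}\label{eq:flip}
\Om_{ab}\,x\equiv\Sigma Px\quad\text{and}\quad x\,\Om_{ab}\equiv Px\Sigma\qquad\text{for }x\in M_2(\cI).
\end{equation}
Moreover, $\Om_{ab}$ commutes with $\mathcal R$ modulo $\sL^1$, and $\Om_{ab}(o)\equiv Q_o\Om_{ab}$. Writing $x\op y=(y\op y)+((x-y)\op0)$, we obtain the following extension of \cite[Lemma 9.4]{KNW}:
\begin{equation}\label{eq:swap}
\Om_{ab}(x\op y)\equiv(y\op x)\Om_{ab}\qquad\text{for }x,y\in\mathcal R\text{ with }x-y\in\cI.
\end{equation}

\subsection{Lifts of the operators $F_{ab}(u,o)$}
Fix a base point $o$ and let $w\in W(u,o)$. For lifts $\xi$ of $w_a$ and $\eta$ of $w_b$, define
\[
s(\xi,\eta):=(1\op\eta)\,[\Om_{ab}(o)]\,(\xi\op1)^{-1}\colon\cH_{a,u}\op\cH_{b,o}\to\cH_{a,o}\op\cH_{b,u}.
\]
This is a lift of $F_{ab}(u,o)$, since \eqref{eq:swap} gives
\[
F_{ab}(u,o)(w_a\op1)\equiv(Q_o\op Q_u)\Om_{ab}(wQ_o\op Q_o)\equiv(Q_o\op wQ_o)\Om_{ab}\equiv(1\op w_b)\Om_{ab}(o).
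\]

\begin{lemma}\label{l:scomp}
If $\zeta$ is a lift of $w_{b'}$, then $s(\eta,\zeta)*s(\xi,\eta)=s(\xi,\zeta)$.
\end{lemma}
\begin{proof}
Put $x:=s(\xi,\eta)$, $y:=s(\eta,\zeta)$ and $z:=s(\xi,\zeta)$. The factors $\eta$ and $\zeta$ cancel in the product in (R2), so that
\[
(z^{13})^{-1}y^{23}x^{12}=(\xi\op1\op1)\,[\Theta]\,(\xi\op1\op1)^{-1}.
\]
Let $\xi'$ be a lift of the compression of $w$ to a map $(P_a-e_{a,o})\cH\to(P_a-e_{a,u})\cH$. After adding the identity on the complement, the right hand side becomes the conjugate of $[\Theta\op1]$ by $(\xi\op\xi')\op1\op1$. The latter morphism is a lift of an operator $S$ on $P_a\cH\op P_b\cH\op P_{b'}\cH$ with
\[
S-1\equiv P(w-1)\op0\op0.
\]
The operator $T:=\Theta\op1$ satisfies $T-1\equiv Q_o(\Om^{13}_{ab'}\Om^{23}_{bb'}\Om^{12}_{ab}-1)$. By \eqref{eq:flip}, when we multiply by $S-1$ on either side, we may replace the product of the three $\Om$'s by $\Sigma^{13}\Sigma^{23}\Sigma^{12}=\Sigma^{23}$. This permutation fixes the first summand. Thus $(S-1)(T-1)\equiv0\equiv(T-1)(S-1)$, and by Lemma \ref{l:kitaev} the conjugate equals $[\Theta\op1]$. This is the equation which characterises $y*x$.
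\end{proof}

\begin{lemma}\label{l:smatch}
Let $n\in W(o,o)$, and let $\nu_a,\nu_b$ be lifts of $n_a,n_b$ with $\bar\nu_a=\bar\nu_b$. Then $s(\xi\nu_a,\eta\nu_b)=s(\xi,\eta)$.
\end{lemma}
\begin{proof}
We must show that $[\Om_{ab}(o)](\nu_a\op1)[\Om_{ab}(o)]^{-1}=1\op\nu_b$. This can be checked after adding the identity on the kernel of $e_{a,o}\op e_{b,o}$. With $Y:=\Om_{ab}(o)\op1$, an involution of $\cH\op\cH$, the claim becomes
\[
[Y](\bar\nu_a\op1)[Y]^{-1}=1\op\bar\nu_b.
\]
The morphism $\bar\nu_a\op1$ is a lift of $1+x$, where $x:=PQ_o(n-1)\op0\in M_2(\cI)$. Modulo $\sL^1$, the idempotent $e_{a,o}\op e_{b,o}$ acts as the identity on $x$ from both sides. So \eqref{eq:flip} gives $Yx\equiv\Sigma x$ and $xY\equiv x\Sigma$, and hence $(\Sigma Y-1)x\equiv0\equiv x(\Sigma Y-1)$. By Lemma \ref{l:kitaev}, the morphism $[\Sigma Y]$ commutes with $\bar\nu_a\op1$. Therefore
\[
[Y](\bar\nu_a\op1)[Y]^{-1}=[\Sigma](\bar\nu_a\op1)[\Sigma]^{-1}=1\op\bar\nu_a=1\op\bar\nu_b.\qedhere
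\]
\end{proof}

\subsection{Construction of the comparison morphisms}
Let $w\in W(u,v)$, and let $\xi,\eta$ be lifts of $w_a,w_b$. Using ampleness, choose $r\in W(v,o)$, and choose lifts $\varrho_a,\varrho_b$ of $r_a,r_b$. Define
\[
m_o(\xi,\eta):=s(\xi\varrho_a,\eta\varrho_b)\ot s(\varrho_a,\varrho_b)^{-1}\colon a\to b\qquad\text{in }\mathfrak H_o(u,v).
\]
Rescaling $\varrho_a$ or $\varrho_b$ does not change this tensor. Any other choice of $r$ has the form $rn$ with $n\in W(o,o)$. For it we may use lifts $\varrho_a\nu_a$ and $\varrho_b\nu_b$ with $\bar\nu_a=\bar\nu_b$. By Lemma \ref{l:smatch}, the morphism $m_o(\xi,\eta)$ is therefore independent of all choices. We put $m:=m_1$.

\begin{proof}[Proof of Proposition \ref{p:m}]
Part (1) is clear, and part (2) follows from Lemma \ref{l:scomp} and (R2).

For part (3), compute $m(\xi\xi',\eta\eta')$ and $m(\xi',\eta')$ with the same auxiliary lifts $\varrho_a,\varrho_b$, and compute $m(\xi,\eta)$ with the auxiliary lifts $\xi'\varrho_a,\eta'\varrho_b$. The claim is then (R1) with $z=s(\xi'\varrho_a,\eta'\varrho_b)$.

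For part (4), write $\nu_a\xi\varrho_a=\xi\varrho_a\nu'_a$ and $\nu_b\eta\varrho_b=\eta\varrho_b\nu'_b$. Here $\nu'_a$ and $\nu'_b$ lift the compressions of $(wr)^{-1}n(wr)\in W(o,o)$. By Lemma \ref{l:barconj},
\[
\overline{\nu'_a}=[wr]^{-1}\bar\nu_a[wr]=[wr]^{-1}\bar\nu_b[wr]=\overline{\nu'_b},
\]
so the claim follows from Lemma \ref{l:smatch}.

For part (5), note that conjugation by $g$ carries $m_o(\xi,\eta)$ to $m_{go}([g]\xi[g]^{-1},[g]\eta[g]^{-1})$. By (R3) and (R4), it remains to show that $B_o(m_o(\xi,\eta))$ does not depend on $o$. Put $x:=s(\xi\varrho_a,\eta\varrho_b)$ and $y:=s(\varrho_a,\varrho_b)^{-1}$. Morphisms which act on different summands commute, so
\[
y^{12}x^{13}=(\varrho_a\op1\op\eta\varrho_b)\,[\Om^{12}_{ab}(o)\,\Om^{13}_{ab}(o)]\,(\xi\varrho_a\op\varrho_b\op1)^{-1}.
\]
The operator
\[
C_o:=\Sigma^{23}\,\Om^{12}_{ab}(o)\,\Om^{13}_{ab}(o)=\Om^{13}_{ab}(o)\,\Sigma^{23}\,\Om^{13}_{ab}(o)
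\]
is an involution of $\cH_{a,o}\op\cH_{b,o}\op\cH_{b,o}$. We obtain
\[
B_o(m_o(\xi,\eta))=(1\op\eta\op1)\,j_o\,(\xi\op1\op1)^{-1},\qquad j_o:=(\varrho_a\op\varrho_b\op1)\,[C_o\op1]\,(\varrho_a\op\varrho_b\op1)^{-1},
\]
where $j_o$ is an automorphism of $\cH_{a,v}\op\cH_{b,v}\op P_b\cH$.

Now work in $\mathfrak D$ without identifying signs. As a conjugate of $[C_o\op1]$, the morphism $j_o$ is well defined there, and $j_o^2=1$ holds exactly. By (R3), the morphisms $j_o$ and $j_{o'}$ are lifts of the same operator, so $j_{o'}=\lambda j_o$ for some $\lambda\in\cc^*$. Squaring gives $\lambda^2=1$. Thus $j_{o'}=\pm j_o$, and $B_o(m_o(\xi,\eta))$ is independent of $o$ up to sign, as required.
\end{proof}

\begin{thebibliography}{Con94}

\bibitem[Bot]{Bot} R. Bott, \emph{An application of the Morse theory to the topology of Lie-groups}, Bull. Soc. Math. France \textbf{84} (1956), 251--281.

\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{Differentiable cohomology of gauge groups}, arXiv:math/0011069.

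\bibitem[BM]{BM} J.-L. Brylinski and D. A. McLaughlin, \emph{Multidimensional reciprocity laws}, J. Reine Angew. Math. \textbf{481} (1996), 125--147.

\bibitem[Bun]{Bun} U. Bunke, \emph{A regulator for smooth manifolds and an index theorem}, arXiv:1407.1379.

\bibitem[CP]{CP} R. Carey and J. Pincus, \emph{Perturbation vectors}, Integral Equations Operator Theory \textbf{35} (1999), 271--365.

\bibitem[CS]{CS} J. Cheeger and J. Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. 1167, Springer, 1985, 50--80.

\bibitem[Con80]{Con80} A. Connes, \emph{$C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{290} (1980), A599--A604.

\bibitem[Con85]{Con85} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{62} (1985), 257--360.

\bibitem[Con94]{Con94} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

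\bibitem[CK]{CK} A. Connes and M. Karoubi, \emph{Caract\`ere multiplicatif d'un module de Fredholm}, $K$-Theory \textbf{2} (1988), 431--463.

\bibitem[EF]{EF} A. Elgart and M. Fraas, \emph{On Kitaev's determinant formula}, arXiv:2110.00599.

\bibitem[FZ]{FZ} E. Frenkel and X. Zhu, \emph{Gerbal representations of double loop groups}, arXiv:0810.1487.

\bibitem[HH]{HH} J. W. Helton and R. E. Howe, \emph{Integral operators: commutators, traces, index and homology}, Lecture Notes in Math. 345, Springer, 1973, 141--209.

\bibitem[Kaa]{Kaa} J. Kaad, \emph{A calculation of the multiplicative character}, arXiv:0903.3540.

\bibitem[KNW]{KNW} J. Kaad, R. Nest and J. Wolfson, \emph{A higher Kac-Moody extension for two-dimensional gauge groups}, arXiv:2110.01649.

\bibitem[Kar]{Kar} M. Karoubi, \emph{Homologie cyclique et $K$-th\'eorie}, Ast\'erisque \textbf{149} (1987).

\bibitem[Kit]{Kit} A. Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Physics \textbf{321} (2006), 2--111.

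\bibitem[MS]{MS} A. Martinian and T. Stoiber, \emph{Kubo formulas and bulk-edge correspondence for curved boundaries}, arXiv:2608.29524.

\bibitem[Mic]{Mic} J. Mickelsson, \emph{From gauge anomalies to gerbes and gerbal actions}, arXiv:0812.1640.

\bibitem[MW]{MW} J. Mickelsson and S. Wagner, \emph{Third group cohomology and gerbes over Lie groups}, arXiv:1602.02565.

\bibitem[OZ]{OZ} D. Osipov and X. Zhu, \emph{A categorical proof of the Parshin reciprocity laws on algebraic surfaces}, Algebra Number Theory \textbf{5} (2011), 289--337.

\bibitem[PV]{PV} M. Pimsner and D. Voiculescu, \emph{Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras}, J. Operator Theory \textbf{4} (1980), 93--118.

\bibitem[Sim]{Sim} B. Simon, \emph{Trace ideals and their applications}, second edition, Amer. Math. Soc., 2005.

\bibitem[Thi]{Thi} G. C. Thiang, \emph{Proof of Kitaev determinant trivialization conjecture}, arXiv:2512.12321.

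\bibitem[Wei]{Wei} C. A. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
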